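\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{hyp}{Hypothesis Z}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\fD}{\mathfrak D}

\begin{document}
\title[Centered moments without GRH for cusp forms]{The $n^{th}$ centered moments of a large orthogonal family without GRH for cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming GRH, Chandee, Lee and Li computed the centered moments of the one-level density for newforms of level $q\asymp Q$, and found that they cease to be Gaussian when the total Fourier support exceeds $2$. We treat the same moments without GRH for cusp forms. With no hypothesis on cusp forms, we show that the Katz--Sarnak prediction holds for total support $2+\delta$ up to an error $O(e^{-c/\delta})$. This is enough to prove the non-Gaussian behavior. If cuspidal $L$-functions have a common zero-free half-plane $\re s>\Theta$, for any $\Theta<1$, we obtain the exact prediction for total support less than $16/5$, and for total support approaching $4$ as $n$ grows.
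\end{abstract}
\maketitle

\section{Introduction}

Katz and Sarnak \cite{KaSa} predict that the low-lying zeros of the $L$-functions of holomorphic newforms of large level behave like eigenvalues of large orthogonal matrices. Under the Generalized Riemann Hypothesis (GRH), Iwaniec, Luo and Sarnak \cite{ILS} confirmed this for the one-level density with Fourier support in $(-2,2)$. By also averaging over the level, Baluyot, Chandee and Li \cite{BCL} reached $(-4,4)$, and Chandee, Li and Milinovich \cite{CLM} reached $(-3,3)$ for each root number separately. Chandee, Lee and Li \cite{CLL} evaluated all centered moments of total support less than $4$. The value $2$ is a threshold for these moments: up to it they are those of a Gaussian, and finer features of the orthogonal group appear only beyond it.

The papers \cite{BCL,CLL,CLM} assume GRH for all holomorphic and Maass newforms. For Dirichlet $L$-functions a zero-free half-plane was recently obtained in \cite{OAI}, and the Riemann Hypothesis was then proved by Alp\"oge with Claude (see \cite{AC} and \cite{Liu}). We use that theorem freely, and the word ``unconditional'' is to be understood accordingly. For a general cusp form only the classical zero-free region is known. Zero density estimates have served as a substitute for GRH in work of Kowalski and Michel \cite{KM} and of Devin, Fiorilli and S\"odergren \cite{DFS}. As far as we know, such arguments have not passed support $2$ for these families. Our aim is to pass it.

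Fix an even $k\ge4$. Let $\mathcal H_k(q)$ be the set of newforms of weight $k$, level $q$ and trivial character. The symbol $\sum^h$ indicates the weight $\Gamma(k-1)(4\pi)^{1-k}\|f\|^{-2}$. Write the nontrivial zeros of $L(s,f)$ as $\frac12+i\gamma_f$, where $\gamma_f$ need not be real. Let $\Phi_1,\dots,\Phi_n$ be even Schwartz functions with $\widehat\Phi_i$ supported in $(-\sigma_i,\sigma_i)$. They extend to entire functions. For a fixed nonzero $\Psi\ge0$ in $C_c^\infty(0,\infty)$ put
\[
\mathscr L_n(Q)=\frac1{N_0(Q)}\sum_q\Psi\Big(\frac qQ\Big)\sumh_{f\in\mathcal H_k(q)}\prod_{i=1}^n\bigg[\sum_{\gamma_f}\Phi_i\Big(\frac{\gamma_f\log Q}{2\pi}\Big)-\widehat\Phi_i(0)-\frac{\Phi_i(0)}2\bigg],
\]
where $N_0(Q)$ is chosen so that $\mathscr L_0(Q)=1$.

Let $C(n)$ be the limit of the corresponding moment for the full orthogonal group. To state its value, let $\theta_1,\dots,\theta_n$ be commuting variables with $\theta_i^2=0$, and set
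\[
h_i(u)=\int_{\mathbb R}\widehat\Phi_i(\tau)e^{\tau u}d\tau,\quad h_i^+(u)=\int_0^\infty\widehat\Phi_i(\tau)e^{-\tau u}d\tau,\quad \mathscr I_{ij}=2\int_{\mathbb R}|\tau|\widehat\Phi_i(\tau)\widehat\Phi_j(\tau)d\tau .
\]
When $\sum\sigma_i<4$, the random matrix calculation in \cite[Theorem 1.2 and \S12]{CLL} shows that $C(n)$ is the coefficient of $\theta_1\cdots\theta_n$ in
\begin{equation}\label{RMT}
\exp\Big(\sum_{i<j}\theta_i\theta_j\mathscr I_{ij}\Big)\Big(1+\sum_{i<j}\theta_i\theta_j\mathscr V_{ij}\Big),
\end{equation}
where
\begin{multline}\label{V}
\mathscr V_{ij}=\frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}\frac{e^{-u-v}(u-v)^2}{uv(u+v)^2}h_i(u)h_j(v)\\
\times\prod_{l\ne i,j}\Big(1+\theta_l\big(4h_l^+(u)+4h_l^+(v)-2\delta_{l>i}h_l(u)-2\delta_{l>j}h_l(v)\big)\Big)du\,dv.
\end{multline}
The first factor in \eqref{RMT} generates the Gaussian moments.

\begin{thm}\label{thm:unc}
There are an absolute constant $c>0$ and a constant $B=B(n)$ such that the following holds unconditionally. If $0<\delta\le c$ and $\sum\sigma_i\le2+\delta$, then
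\[
\limsup_{Q\to\infty}|\mathscr L_n(Q)-C(n)|\ll_{n,k,\Psi}e^{-c/\delta}\prod_{i=1}^n\|\widehat\Phi_i\|_{C^B}.
\]
In particular $\mathscr L_n(Q)\to C(n)$ when $\sum\sigma_i\le2$.
\end{thm}

The error is smaller than every power of $\delta$. Hence the deviation from Gaussian behavior, found under GRH in \cite{CLL}, can be detected unconditionally.

\begin{cor}\label{cor:nonG}
There is a real test function $\Phi$ such that, taking every $\Phi_i=\Phi$, we have unconditionally
$\limsup_{Q\to\infty}\big(\mathscr L_4(Q)-3\mathscr L_2(Q)^2\big)<0$.
\end{cor}

The error in Theorem \ref{thm:unc} comes from possible zeros of cuspidal $L$-functions very close to the line $\re s=1$. If such zeros are excluded, we can go much further.

\begin{hyp}
There is a $\Theta\in[\frac12,1)$ such that $L(s,g)\neq0$ in $\re s>\Theta$ for every holomorphic or Maass cuspidal newform $g$ with trivial character.
\end{hyp}

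\begin{thm}\label{thm:Z}
Assume Hypothesis Z. Then $\lim_{Q\to\infty}\mathscr L_n(Q)=C(n)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\sum\sigma_i<16/5$;
\item[(ii)] $\sum\sigma_i+2\max\sigma_i<4$;
\item[(iii)] $\sum\sigma_i<4$, and the same $L(s,g)$ satisfy the Lindel\"of hypothesis in all aspects.
\end{enumerate}
\end{thm}

The ranges do not depend on $\Theta$. For a single test function, an arbitrarily thin zero-free strip allows the support $(-\frac4{n+2},\frac4{n+2})$, where \cite{CLL} obtains $(-\frac4n,\frac4n)$ from GRH. Case (iii) contains the main theorem of \cite{CLL}. No hypothesis on symmetric squares is needed. In all three cases the proof also gives the lower order terms with a power saving (Proposition \ref{prop:main}).

These results fall short of two natural goals. Beyond support $2$ we do not obtain an exact limit unconditionally, and we do not pass total support $4$.

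\subsection{Outline of the paper}
We use the passage to the complementary level, which goes back to Deshouillers and Iwaniec \cite[\S8]{DI} and was applied to low-lying zeros in \cite{BCL}. For total support $\sigma$, it expresses the moment through forms $g$ of conductor up to about $C=Q^{\sigma/2-1}$. Two difficulties arise without GRH.

The first is that a form $g$ of small level occurs as an oldform in every level, both before and after the switch. If $L(s,g)$ has a zero of real part $\beta$, bounding these occurrences separately gives $Q^{\sigma(\beta-1/2)-1}$, which is too large when $\beta$ is near $1$. They must cancel, as the imprimitive terms do in the large sieves of Heath-Brown \cite{HB} and Young \cite{Y}, and as the Eisenstein ``phantom'' term does in \cite{CLL}. In \S\ref{sec:sieve} we truncate the sieve for newforms in a way that preserves Euler products and removes the offending pole. In \S\ref{sec:Kuz} this leads to an exact expansion in which each newform occurs once. A form of conductor $X$ then contributes about $(QX)^{2\beta-2}$.

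The second is that we need a strong zero density estimate over all levels at once. The general large sieves of \cite{TZ,PT} are not strong enough. In \S\ref{sec:mean} we derive a suitable one from Young's large sieve for rationals.

The cusp forms are estimated in \S\ref{sec:cusp}. In \S\ref{sec:main} we extract the main terms, which take the shape predicted by the ratios conjecture \cite{CFZ}.

\section{Notation and Preliminary Results}

\subsection{Notation}
The letter $\epsilon$ denotes a small positive number and $B$ a constant depending at most on $n$. Both may change from line to line. Except in \S\ref{sec:logfree}, implied constants may depend on $n,k,\Psi,\Phi_i,\Theta,\delta,\epsilon$. We write $\widetilde\Psi$ for the Mellin transform and $\nu(q)=q\prod_{p\mid q}(1+1/p)$.

The letter $g$ denotes a newform with trivial character, level $q_g$ and spectral parameter $t_g$. It may be a Maass cusp form, or a holomorphic cusp form of weight $k'$ with $t_g=i(k'-1)/2$. It may also be the Eisenstein series with $L(s,g)=L(s+it_g,\chi)L(s-it_g,\bar\chi)$, where $\chi$ is primitive modulo $r$ and $q_g=r^2$. Put $\cC_g=q_g(1+|t_g|)^2$, and let $\cF(X)$ be the set of cuspidal $g$ with $\cC_g\le X$. Write
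\[
\cD(s,g)=-\frac{L'}{L}(s,g)=\sum_m\frac{\Lambda_g(m)}{m^s},\qquad \ell(z)=-\frac{\zeta'}\zeta(1+z),
\]
and let $L^*(s,\sym^2g)$ be the Euler product over $p\nmid q_g$. For such $p$, let $\alpha_p\ge1$ be the larger modulus of the two Satake parameters. We have $\alpha_p\le p^{7/64}$ \cite{KS} and
\begin{equation}\label{RS}
\sum_m\lambda_g(m)^2m^{-1-\epsilon}\ll\cC_g^{\epsilon'}
\end{equation}
for all $\epsilon,\epsilon'>0$ \cite{Iw}.

\subsection{Trace formulae and oldforms}
Let $p^c\,\|\,q_g$. Put $L(T)=\sum_r\lambda_g(p^r)p^{-r/2}T^r$, and give power series the $\ell^2$ inner product on their coefficients. For $j\ge c$ let $K_j$ be the orthogonal projection of $1$ onto the span of $T^iL(T)$, $0\le i\le j-c$. Define
\[
B_p(j,r)=\frac{\nu(p^c)}{\nu(p^j)}\|L\|^2p^{r/2}[T^r]K_j,\qquad B_g(d,m)=\prod_pB_p(v_p(d),v_p(m)),
\]
with $B_p(j,r)=0$ for $j<c$.

In the Kirillov model, the span above is the space of vectors of level $p^j$ in the local representation of $g$, and the $\ell^2$ product is the invariant one. Consider the sum, over an orthonormal basis of the oldclass of $g$ in level $d$, of the $m$th Fourier coefficient times the conjugate of the first. It follows that this sum is $B_g(d,m)$ times its value at $(d,m)=(q_g,1)$. The same holds for Eisenstein series when the continuous spectrum is parametrized by representations.

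The formulae of Petersson and Kuznetsov (see \cite[Chapters 14, 16]{IK} and \cite[\S2]{BHM}) therefore read
\begin{equation}\label{Pet}
\Delta_d(m):=\sum_{q\mid d}\ \sumh_{f\in\mathcal H_k(q)}B_f(d,m)=\delta_{m=1}+2\pi i^{-k}\sum_{d\mid c}\frac{S(m,1;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt m}c\Big)
\end{equation}
and
\begin{equation}\label{Kuz}
\sum_{d\mid c}\frac{S(m,1;c)}c\phi\Big(\frac{4\pi\sqrt m}c\Big)=\int\omega_gB_g(d,m)\check\phi(t_g)\,dg,
\end{equation}
where
\[
\check\phi(t)=\frac{\pi i}{2\sinh\pi t}\int_0^\infty\big(J_{2it}(\xi)-J_{-2it}(\xi)\big)\phi(\xi)\frac{d\xi}\xi .
\]
Here $\phi$ is smooth, $\phi(0)=\phi'(0)=0$ and $\phi^{(j)}(\xi)\ll(1+\xi)^{-3}$. The measure $dg$ is counting measure on cusp forms and $dt$ for each $\chi$. The weights satisfy
\begin{equation}\label{omega}
\omega_g\asymp\frac1{q_gL^*(1,\sym^2g)}\quad(g\text{ cuspidal}),\qquad \omega_g=\frac1{\pi|\zeta(1+2it_g)|^2}\quad(\chi\text{ trivial}).
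\end{equation}
All $\omega_g$, and the harmonic weights, are $\ll\cC_g^\epsilon/q_g$ \cite{HL}.

\begin{lem}\label{lem:B}
We have $B_p(c,r)=\lambda_g(p^r)$, and $B_p(j,r)=0$ if $j\ge2$ and $r\ge1$. If $c=0$ and $\varrho=\sum_{i\ge0}\lambda_g(p^{2i})p^{-i}$, then
\[
B_p(1,0)=\frac\varrho p,\qquad B_p(1,1)=\frac{\lambda_g(p)\varrho}{p(p+1)},\qquad B_p(1,r)\ll\frac{(r+1)\alpha_p^r}p.
\]
Moreover
\[
G_p(s):=(1-p^{s-1})\sum_jp^{js}B_p(j,0)=\begin{cases}1+(\varrho-1)p^{s-1}+\varrho\,p^{2s-2}/(p^2-1),&c=0,\\ p^s\big(1+p^{s-1}/(p^2-1)\big),&c=1,\\ p^{cs},&c\ge2.\end{cases}
\]
\end{lem}

\begin{proof}
Clearly $K_c=L/\|L\|^2$. The polynomial $1/L$ has degree $\max(2-c,0)$, so $K_j=1$ for $j\ge\max(2,c)$. Suppose $c=0$, and put $b(T)=T^2L(T)/L(1/T)$. Then $1-b/p$ lies in the span of $L$ and $TL$. Integration over $|T|=1$ shows that $b$ is orthogonal to both, so $K_1=1-b/p$. Finally $\|L\|^2$ equals $\varrho/(1-p^{-1})$, $(1-p^{-2})^{-1}$ or $1$ according as $c=0$, $c=1$ or $c\ge2$. The formulae follow by substitution.
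\end{proof}

\subsection{Zeros near the line $\re s=1$}
For cuspidal $g$ there are no zeros $\beta+i\gamma$ of $L(s,g)$ with
\begin{equation}\label{zfr}
\beta>1-c_1/\log(\cC_g(3+|\gamma|)),
\end{equation}
where $c_1>0$ is absolute \cite{HR}. By Thorner and Zaman \cite[Theorem 1.2]{TZ}, for an absolute $B_0$,
\begin{equation}\label{logfree}
\sum_{g\in\cF(X)}\#\{\rho:L(\rho,g)=0,\ \re\rho\ge\beta,\ |\im\rho|\le T\}\ll(XT)^{B_0(1-\beta)} .
\end{equation}
The function $L(s,\sym^2g)$ has no Siegel zero. This is shown in the appendix of \cite{HL} when $g$ is not dihedral. In the dihedral case it factors into $L$-functions covered by \eqref{zfr} and by the Riemann Hypothesis for Dirichlet $L$-functions. Hence its logarithmic derivative is $O(\log2\cC_g)$ on $[1,2]$. Since $\zeta(s)L^*(s,\sym^2g)$ has nonnegative coefficients, we get for $\re s=1+\kappa>1$
\begin{equation}\label{symbound}
\zeta(s)L^*(s,\sym^2g)\ll(\kappa^{-1}+\log2\cC_g)L^*(1,\sym^2g).
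\end{equation}

\subsection{The large sieve for rationals}
Young's theorem \cite[Theorem 1.3]{Y}, in dual form, states that
\begin{equation}\label{Young}
\sum_{\substack{0<|ab|\le M\\(a,b)=1}}\Big|\sum_{r\le R}\ \sideset{}{^*}\sum_{\chi\bmod r}c_\chi\,\chi(a)\bar\chi(b)\Big|^2\ll(R^2+M)^{1+\epsilon}\sum_\chi|c_\chi|^2,
\end{equation}
where $\chi$ runs over primitive characters.

\section{Setup of the Proofs of Theorems \ref{thm:unc} and \ref{thm:Z}}

For $z=(z_1,\dots,z_n)$ put
\[
F(f)=\exp\Big(\sum_i\theta_i\cD(\tfrac12+z_i,f)\Big).
\]
This lies in $\mathbb C[\theta_1,\dots,\theta_n]/(\theta_1^2,\dots,\theta_n^2)$, and estimates in this algebra are meant coefficientwise. For a function $G(z)$ with values in the algebra, let
\[
\cI[G]=\frac{(-2)^n}{(2\pi i)^n}\int_{(2)}\!\cdots\!\int_{(2)}[\theta_1\cdots\theta_n]G(z)\prod_ih_i(z_i\log Q)\,dz_i.
\]
For every $A$ we have $h_i(z\log Q)\ll Q^{\sigma_i|\re z|}(1+|z|\log Q)^{-A}$. Fourier inversion gives $\cI[F(f)]=\prod_iP_i(f)$, where
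\[
P_i(f)=-\frac2{\log Q}\sum_m\frac{\Lambda_f(m)}{\sqrt m}\widehat\Phi_i\Big(\frac{\log m}{\log Q}\Big).
\]
We study, for any $\Psi\in C_c^\infty(0,\infty)$ and $n\ge0$,
\[
\cM(Q)=\sum_q\Psi\Big(\frac qQ\Big)\sumh_{f\in\mathcal H_k(q)}\cI[F(f)].
\]

\begin{prop}\label{prop:main}
Let $\cM_0(Q)$ be the sum of the expressions \eqref{diag} and \eqref{swap} below.
\begin{enumerate}
\item[(a)] Under the hypotheses of Theorem \ref{thm:Z}, $\cM(Q)=\cM_0(Q)+O(Q^{1-\delta_0})$ for some $\delta_0>0$.
\item[(b)] Under those of Theorem \ref{thm:unc},
\[
\limsup_{Q\to\infty} Q^{-1}|\cM(Q)-\cM_0(Q)|\ll_{n,k,\Psi}e^{-c/\delta}\prod_i\|\widehat\Phi_i\|_{C^B}.
\]
\item[(c)] There is an absolute constant $\mathfrak c>0$ such that $Q^{-1}\cM_0(Q)$ tends to $\mathfrak c\widetilde\Psi(1)$ times the coefficient of $\theta_1\cdots\theta_n$ in the product of \eqref{RMT} and $\exp(\frac12\sum\theta_i\Phi_i(0))$.
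\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:unc} and \ref{thm:Z}]
The explicit formula \cite[\S4]{ILS} does not require the $\gamma_f$ to be real. It shows that the $i$th bracket in $\mathscr L_n(Q)$ equals
\[
P_i(f)-\frac{\Phi_i(0)}2+\frac{\widehat\Phi_i(0)\log(q/Q)+O(1)}{\log Q},
\]
where the $O(1)$ term is independent of $q$ and $f$. Expand the product, and apply Proposition \ref{prop:main} to each subset of the $\Phi_i$ with the weights $\Psi(x)(\log x)^j$. The terms containing $1/\log Q$ vanish in the limit, and the terms $-\Phi_i(0)/2$ cancel the exponential in (c). The case $n=0$ gives $N_0(Q)\sim\mathfrak c\widetilde\Psi(1)Q$, on letting $\delta\to0$ in (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonG}]
Fix a real nonzero $b\in C_c^\infty(0,1)$ with $\int b=0$, and let $\widehat\Phi(\tau)=\delta^{-1}b((|\tau|-\frac12)/\delta)$ with $\delta$ small. Expand the product in \eqref{V}. Moving $u$ or $v$ to the right shows that a term vanishes unless it contains two factors $h(u)$ and two factors $h(v)$. Hence $C(2)=\mathscr I_{12}$. For $n=4$, each of the three pairings of the indices gives one nonzero term, with coefficient $4$. Since $(u-v)^2/(uv(u+v)^2)=1/(uv)-4/(u+v)^2$, Laplace inversion gives
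\[
C(4)-3C(2)^2=12\Big(\int b*b\Big)^2-48\int_0^\infty\tau\,(b*b)(\tau)^2d\tau.
\]
This is negative and independent of $\delta$. By Theorem \ref{thm:unc}, $\mathscr L_2(Q)\to C(2)$ and $\limsup|\mathscr L_4(Q)-C(4)|\ll\delta^{-4B-4}e^{-c/4\delta}$. Take $\delta$ small enough.
\end{proof}

The following mean value estimate takes the place of GRH. Put $\sigma=2+\delta$ in Theorem \ref{thm:unc} and $\sigma=\max(2,\sum\sigma_i)$ in Theorem \ref{thm:Z}, and let
\[
C=Q^{\sigma/2-1}.
\]
Fix a smooth $V$ supported in $[\frac12,2]$ with $\sum_NV(m/N)=1$ for $m\ge1$, where $N=1,2,4,\dots$. Let $\cD_N(u,g)=\sum_m\Lambda_g(m)V(m/N)m^{-u}$. Given $I\subset\{1,\dots,n\}$, lengths $N_i\le2Q^{\sigma_i}$ and points $u_i$ with bounded real parts, put
\[
N=\prod_{i\in I}N_i,\qquad\fD(g)=\prod_{i\in I}N_i^{\re u_i-1/2}|\cD_{N_i}(u_i,g)|.
\]
We write $\lesssim$ for a bound valid up to a factor $O((QX)^\epsilon(1+\sum|u_i|)^B)$.

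\begin{prop}\label{prop:mean}
Under the hypotheses of either theorem there is a $\delta_1>0$ such that
\begin{align}
\sum_{g\in\cF(X)}\fD(g)&\lesssim X^2\qquad\text{for }X\ge Q^{1-\delta_1},\label{meanA}\\
\sum_{g\in\cF(X)}\fD(g)&\lesssim Q^{-\delta_1}\Big(1+\frac XC\Big)\big(QX+\sqrt N\big).\label{meanB}
\end{align}
The bound \eqref{meanB} holds for $X\ge C^2$ in the case of Theorem \ref{thm:unc}, and for all $X\ge1$ in the case of Theorem \ref{thm:Z}.
\end{prop}

\section{Proof of Proposition \ref{prop:mean} -- Mean values over all levels}\label{sec:mean}

\subsection{A large sieve}
Call a function on $\mathbb P^1(\mathbb Z/q)$ \emph{new} if, for every $p\mid q$, it sums to zero on each fibre of the reduction to $\mathbb P^1(\mathbb Z/(q/p))$. Let $\|\cdot\|$ denote its root mean square.

\begin{lem}\label{lem:P1}
Let $W_q$, $q\le R$, be new functions. Let $\mathcal K\subset\mathbb R^2$ be a symmetric convex body of area at most $M$, where $M\ge1$. Then
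\[
\sum_{\substack{(a,b)\in\mathcal K\\ \gcd(a,b)=1}}\Big|\sum_{q\le R}W_q(a:b)\Big|^2\ll(R^2+M)^{1+\epsilon}\sum_q\|W_q\|^2 .
\]
\end{lem}

\begin{proof}
By Cauchy's inequality, any one point contributes $O(R^2\sum\|W_q\|^2)$. So we may assume that $\mathcal K$ contains two independent lattice vectors. A change of basis in $\mathbb Z^2$ preserves newness. In a basis that attains the successive minima of $\mathcal K$, Minkowski's theorem gives $|ab|\ll M$. We may also discard the points with $ab=0$.

The following functions are new modulo $p^j$:
\begin{itemize}
\item $p^{v/2}\delta_{p^v\mid a}\,\chi(a/p^v)\bar\chi(b)$, with $0\le v<j$ and $\chi$ primitive modulo $p^{j-v}$;
\item $p^{j/2}\big(\delta_{p^j\mid a}-\frac{\nu(p^{j-1})}{\nu(p^j)}\delta_{p^{j-1}\mid a}\big)$;
\item the functions obtained from these by interchanging $a$ and $b$.
\end{itemize}
There are $\nu(p^j)-\nu(p^{j-1})$ distinct ones, which is the dimension of the new space. Their norms are $\asymp1$. They are orthogonal, except that for $j=1$ the two of the second kind have correlation $-1/p$. Thus they form a basis whose Gram matrix and its inverse are absolutely bounded.

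Expand $W_q$ in products of these bases, and multiply out the differences. Let $l$ be the product of the primes at which the subtracted term is chosen. We obtain
\[
\sum_qW_q(a:b)=\sum_{k_1\mid a}\sum_{k_2\mid b}\sum_{l\le R}\Big(\frac{k_1k_2}l\Big)^{1/2}\sum_{r\le R/k_1k_2}\ \sideset{}{^*}\sum_{\chi\bmod r}c(k_1,k_2,l,\chi)\,\chi\Big(\frac a{k_1}\Big)\bar\chi\Big(\frac b{k_2}\Big).
\]
Here $q=k_1k_2lr$, and $\sum|c|^2\ll R^\epsilon\sum\|W_q\|^2$. Cauchy's inequality in $k_1,k_2,l$ costs $\tau(|ab|)\log2R$. For fixed $k_1,k_2,l$ we apply \eqref{Young}, and note that
\[
k_1k_2\Big(\frac{R^2}{(k_1k_2)^2}+\frac M{k_1k_2}\Big)\le R^2+M. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:LS}
For any complex numbers $a_m$,
\[
\sum_{g\in\cF(X)}\Big|\sum_{m\le M}a_m\lambda_g(m)\Big|^2\ll(X^2+M)^{1+\epsilon}\sum_m|a_m|^2 .
\]
In particular $|\cF(X)|\ll X^{2+\epsilon}$.
\end{lem}

\begin{proof}
By a dyadic subdivision it suffices to obtain the constant $(R^2T^2+M)^{1+\epsilon}$ for the forms with $q_g\le R$ and $1+|t_g|\le T$. Let $G=PSL_2(\mathbb R)$ and $\Gamma=PSL_2(\mathbb Z)$. Let $n(x)$ and $\bar n(u)$ be the upper and lower unipotent matrices, and $a(y)=\operatorname{diag}(y^{1/2},y^{-1/2})$. In the coordinates $n(x)a(y)\bar n(u)$, Haar measure is $y^{-2}dx\,dy\,du$.

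As in \cite{MV}, we use a fixed bump function as test vector. Take a real $v\in C_c^\infty(1,2)$ with $\int v^2dy/y=1$, and view it as a unit vector in the archimedean Kirillov model of $g$. It gives a function $f_g$ on $\Gamma_0(q_g)\backslash G$ with
\[
f_g(n(x)a(y)\bar n(u))=\sum_{m\ne0}\frac{\lambda_g(|m|)}{\sqrt{|m|}}\,(\bar n(u)v)(my)\,e^{2\pi imx}.
\]
The $f_g$ of a given level are orthogonal. Rankin--Selberg theory and \cite{Iw} give $\|f_g\|^2\ll\nu(q_g)\cC_g^\epsilon$. The generator of $\bar n(u)$ acts by
\[
(2\pi iy)^{-1}\big(y\partial_y-(y\partial_y)^2-\tfrac14-t_g^2\big),
\]
so $\|\bar n(u)v-v\|\le\frac12$ for $|u|\le u_0$, where $u_0\asymp T^{-2}$. Define
\[
\varphi(n(x)a(y)\bar n(u))=\delta_{|u|\le u_0}\sum_{m\le M}a_m\sqrt m\,y\,v(my)e^{2\pi imx}.
\]
Then $\int_{\Gamma_\infty\backslash G}|\varphi|^2\ll T^{-2}\sum|a_m|^2$, and
\[
\int_{\Gamma_\infty\backslash G}\varphi\bar f_g=I_g\sum_ma_m\lambda_g(m),\qquad |I_g|=\Big|\int_{-u_0}^{u_0}\langle v,\bar n(u)v\rangle du\Big|\gg T^{-2}.
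\]

Given numbers $b_g$, let $W_q=\sum_{q_g=q}b_gf_g$. Fix $\xi\in G$. The value $W_q(\gamma\xi)$, for $\gamma\in\Gamma$, depends only on the image of the bottom row of $\gamma$ in $\mathbb P^1(\mathbb Z/q)$. It is a new function there, because the trace of $f_g$ to any lower level vanishes.

The bottom row of $n(x)a(y)\bar n(u)$ is $y^{-1/2}(u,1)$. So the condition $\varphi(\gamma\xi)\neq0$ confines the bottom row of $\gamma$ to a parallelogram of area $O(M/T^2)$ centered at the origin. Apply Cauchy's inequality and Lemma \ref{lem:P1}, and integrate over $\xi\in\Gamma\backslash G$. This gives
\[
\Big|\sum_g\bar b_gI_g\sum_ma_m\lambda_g(m)\Big|^2\ll(RTM)^\epsilon\,T^{-2}\Big(R^2+\frac M{T^2}\Big)\sum_m|a_m|^2\sum_g|b_g|^2 .
\]
The lemma follows by duality.
\end{proof}

Call coefficients \emph{admissible} if they have the form
\[
c_g(m)=\sum_{d^2l=m,\ (d,q_g)=1}\alpha(d,l)\lambda_g(l),
\]
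with $\alpha(d,l)\ll(dl)^\epsilon$ independent of $g$. The coefficients of $L$, $1/L$ and $L'/L$ are admissible. By the Hecke relations the class is closed under convolution. It is also closed under multiplication by bounded functions of $m$. Cauchy's inequality in $d$ and Lemma \ref{lem:LS} give
\begin{equation}\label{adm}
\sum_{g\in\cF(X)}\Big|\sum_{m\le M}\frac{c_g(m)}{\sqrt m}\Big|^2\ll(X^2+M)^{1+\epsilon}.
\end{equation}

\subsection{Zero density}
\begin{lem}\label{lem:ZD}
Let $\frac12\le\beta\le1$ and $X,U\ge2$. The number of $g\in\cF(X)$ for which $L(s,g)$ has a zero with $\re\rho\ge\beta$ and $|\im\rho|\le U$ is $\ll U^BX^{A(\beta)+\epsilon}$, where
\[
A(\beta)=\frac{10(1-\beta)}{3-\beta}.
\]
Under the Lindel\"of hypothesis we may take $A(\beta)=4(1-\beta)$.
\end{lem}

\begin{proof}
We use Montgomery's zero detection \cite[Chapter 12]{Mo}, and suppress factors $U^BX^\epsilon$. We may assume $\beta\ge\frac12+\epsilon$.

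The approximate functional equation \cite[Theorem 5.3]{IK} bounds $L(\frac12+it,g)$ by an average of admissible polynomials of length $(X^{1/2}(1+|t|))^{1+\epsilon}$. Applying \eqref{adm} to their fourth powers gives
\[
\sum_{g\in\cF(X)}|L(\tfrac12+it,g)|^8\ll(1+|t|)^BX^{2+\epsilon}.
\]

Let $\mathfrak M(s,g)$ be the Dirichlet series of $1/L(s,g)$ cut off at $X^2$. Then $L\mathfrak M=1+\sum_{m>X^2}c_g(m)m^{-s}$ with $c_g$ admissible. For $X^2\le Z\le X^3$ and a zero $\rho$ as in the statement,
\[
e^{-1/Z}+\sum_{m>X^2}c_g(m)m^{-\rho}e^{-m/Z}=\frac1{2\pi i}\int_{(1/2)}L(s,g)\mathfrak M(s,g)\Gamma(s-\rho)Z^{s-\rho}ds.
\]
So either the sum or the integral is $\gg1$.

In the first case, split the sum dyadically, remove $m^{-\rho}$ by partial summation, and use \eqref{adm}. The number of such $g$ is $\ll Z^{2-2\beta}$.

In the second case, H\"older's inequality on the critical line gives
\[
\sum_g|L\mathfrak M|^{8/5}\le\Big(\sum_g|L|^8\Big)^{1/5}\Big(\sum_g|\mathfrak M|^2\Big)^{4/5}\ll X^2.
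\]
The number of such $g$ is therefore $\ll X^2Z^{-\frac85(\beta-\frac12)}$. Choose $Z=X^{5/(3-\beta)}$. Under the Lindel\"of hypothesis $8/5$ may be replaced by $2$, and we choose $Z=X^2$.
\end{proof}

\subsection{Conclusion of the proof}
Let $U=2(QX)^\epsilon+2\sum|u_i|$. Let $\beta_g$ be the maximum of $\frac12$ and the real parts of the zeros of $L(s,g)$ of height at most $U$. Mellin inversion and a shift of contour give
\begin{equation}\label{pointwise}
N_i^{\re u_i-1/2}|\cD_{N_i}(u_i,g)|\ll N_i^{\beta_g-1/2}(QXU)^\epsilon .
\end{equation}
By Lemma \ref{lem:ZD},
\begin{equation}\label{viaZD}
\sum_{g\in\cF(X)}\fD(g)\lesssim\max_\beta X^{A(\beta)}N^{\beta-1/2}.
\end{equation}
Here $\frac12\le\beta\le1$ in general, and $\beta\le\Theta$ under Hypothesis Z.

\emph{Cases (i) and (iii).} We have $A(\beta)\le2-\sigma_0(\beta-\frac12)$, with $\sigma_0=16/5$ and $\sigma_0=4$ respectively. Since $N\ll Q^\sigma$ and $\sigma<\sigma_0$, the bound \eqref{meanA} follows. This step does not use Hypothesis Z.

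Next, $QX+\sqrt N\ge(QX)^{2-2\beta}N^{\beta-1/2}$, and the exponent $A(\beta)-2(1-\beta)$ lies in $[0,1]$. Therefore
\[
\frac{X^{A(\beta)}N^{\beta-1/2}}{(1+X/C)(QX+\sqrt N)}\le C^{A(\beta)-2(1-\beta)}Q^{-2(1-\beta)}.
\]
This is at most $(C^3/Q^2)^{1-\Theta}$ in case (i), where $C\le Q^{3/5}$. It is at most $(C/Q)^{2(1-\Theta)}$ in case (iii). This proves \eqref{meanB}.

\emph{Theorem \ref{thm:unc}.} The proof of \eqref{meanA} is unchanged. For $X\ge C^2$, use $N\ll(QC)^2$ and $A(\beta)\le\min(2,5(1-\beta))$. The quotient above is
\[
\ll X^{A(\beta)-2}C^{2\beta}Q^{2\beta-2}\le C^{-2}(C^8/Q^2)^{1-\beta}\le Q^{-\delta}.
\]

\emph{Case (ii).} If $I$ is empty, use $|\cF(X)|\ll X^{2+\epsilon}$. Otherwise let $N_j$ be the largest length. Any set of the $N_i$ can be split into two parts whose products have ratio at most $N_j$. Splitting $I$ in this way, both products are at most $(NN_j)^{1/2}\ll Q^{2-2\delta_1}$. Cauchy's inequality and \eqref{adm} give \eqref{meanA}.

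For \eqref{meanB}, bound the $j$th factor by \eqref{pointwise} and split $I\setminus\{j\}$. Both products are now at most $N^{1/2}$, so
\[
\sum_{g\in\cF(X)}\fD(g)\lesssim N_j^{\Theta-1/2}\big(X^2+XN^{1/4}+(N/N_j)^{1/2}\big).
\]
After division by $(1+X/C)(QX+\sqrt N)$, the three terms are at most
\[
\frac{CN_j^{1/2}}Q,\qquad\frac{(NN_j^2)^{1/4}}Q,\qquad\min\Big(N^{-(1-\Theta)/n},\frac{\sqrt N}Q\Big).
\]
Each is bounded by a negative power of $Q$. \qed

\section{Initial steps toward the proof of Proposition \ref{prop:main}}\label{sec:sieve}

Write $F(f)=\prod_pF_p(f)$ and $x=\min\re z_i\ge0$. If $f$ has level $q$, then
\[
F_p(f)=\begin{cases}\sum_{r\ge0}F_r\lambda_f(p^r),&p\nmid q,\\ F^++F^-\lambda_f(p),&p\,\|\,q,\\ 1,&p^2\mid q.\end{cases}
\]
The coefficients depend only on $p$ and $z$. The Hecke relations, and $\lambda_f(p)^2=1/p$ for $p\,\|\,q$, give
\begin{equation}\label{Fr}
\begin{gathered}
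F_0=1-\sum_i\frac{\theta_i\log p}{p^{1+2z_i}}+\sum_{i<j}\frac{\theta_i\theta_j\log^2p}{p^{1+z_i+z_j}}+O(p^{-2-4x+\epsilon}),\\
F_1=\sum_i\frac{\theta_i\log p}{p^{1/2+z_i}}+O(p^{-3/2-3x+\epsilon}),\qquad F_r\ll p^{-r(1/2+x-\epsilon)},\\
F^+-1\ll p^{-2-2x+\epsilon},\qquad F^-\ll p^{-1/2-x+\epsilon}.
\end{gathered}
\end{equation}

We now set up a sieve for newforms with an extra variable $w$. At $w=0$ it is a form of the sieve of \cite{ILS} and of its extension to all levels used in \cite{BCL,CLL}. Let $[j,r]$ be formal symbols, standing for level $p^j$ and index $p^r$. Define
\begin{equation}\label{Tp}
T_p=\sum_{j,r}T_p(j,r)[j,r]=\kappa\sum_{j\ge0}p^{-js}[j,0]+\sum_{r\ge0}a_r[0,r]+b_0[1,0]+b_1[1,1],
\end{equation}
where $\kappa=1-p^{-1-s-w}$ and
\begin{align*}
a_0&=F_0-1-p^{-1-s-w}(F^+-1),& b_0&=p^{-s}(F^+-1)-\frac{p^{-1-2s-w}}{p^2-1},\\
a_{2i}&=F_{2i}-p^{-s-(i+1)(1+w)}F^+\quad(i\ge1),& b_1&=p^{-s}F^-,\\
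a_{2i+1}&=F_{2i+1}-p^{-1-s-(i+1)(1+w)}F^-\quad(i\ge0).
\end{align*}
Let $T_p(g)$ be the result of replacing $[j,r]$ by $B_p(j,r)$. Put $T(d,m)=\prod_pT_p(v_p(d),v_p(m))$. For $\re s=2$, $\re w=4$ and $\re z_i=2$ we have, with absolute convergence,
\begin{equation}\label{Z}
Z:=\sum_{d,m}T(d,m)\Delta_d(m)=\sum_q\sumh_{f\in\mathcal H_k(q)}\prod_pT_p(f).
\end{equation}

\begin{lem}\label{lem:primal}
Let $f\in\mathcal H_k(q)$. At $w=0$ we have $\prod_pT_p(f)=q^{-s}F(f)$. In general
\[
\prod_pT_p(f)=q^{-s}\zeta(1+s)\exp\Big(\sum_i\theta_i\big(\cD(\tfrac12+z_i,f)-\cD(\tfrac32+s+z_i,f)\big)\Big)A_f .
\]
The function $A_f$ is holomorphic and $O(q^\epsilon)$ for $x\ge\epsilon$, provided that either $-1+\epsilon\le\re s\le2$ and $\re w=4$, or $1\le\re s\le2$ and $\re w\ge-\frac14$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:B},
\[
(1-p^{-1-s})T_p(f)=\kappa G_p(-s)+(1-p^{-1-s})\Big(\sum_ra_rB_p(0,r)+b_0B_p(1,0)+b_1B_p(1,1)\Big).
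\]
Let $w=0$, so that $\kappa=1-p^{-1-s}$. If $p\nmid q$, the Hecke relations give
\[
\sum_ra_r\lambda_f(p^r)=F_p(f)-1+p^{-1-s}\Big(1-F^+\varrho-\frac{F^-\lambda_f(p)\varrho}{p+1}\Big).
\]
Inserting the values from Lemma \ref{lem:B} yields $T_p(f)=F_p(f)$. If $p^c\,\|\,q$ with $c\ge1$, the same substitution yields $T_p(f)=p^{-cs}F_p(f)$.

Now consider the two stated regions, and use \eqref{Fr} and Deligne's bound. The right side of the first display is $1+F_1\lambda_f(p)(1-p^{-1-s})+O(p^{-1-\epsilon})$ for $p\nmid q$. It is $O(|p^{-cs}|)$ for $p\mid q$. This gives the factorization.
\end{proof}

Put $\eta=\min(\delta_1/5,1/200)$. For a function $G(s,w,z)$ define
\begin{equation}\label{bracket}
\langle G\rangle=\cI\bigg[\frac1{(2\pi i)^2}\int_{(4)}\int_{(2)}\widetilde\Psi(s)\,Q^{s+\eta w}\,\frac{e^{w^2}}w\,\frac s{s+w}\,G\,ds\,dw\bigg].
\end{equation}
The $w$-integral truncates the sieve at $Q^\eta$. The factor $s/(s+w)$ equals $1$ at $w=0$ and vanishes at $s=0$. It cancels the poles at $s=0$ caused by oldforms.

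\begin{lem}\label{lem:trunc}
We have $\langle Z\rangle=\cM(Q)+O(Q^{1-\eta/5})$.
\end{lem}

\begin{proof}
Treat each $f$ in \eqref{Z} separately, using Lemma \ref{lem:primal}. If $q>Q^{1-3\eta}$, move to $\re s=1+\epsilon$ and then to $\re w=-\frac14$. The residues at $w=0$ sum to $\cM(Q)$. If $q\le Q^{1-3\eta}$, keep $\re w=4$ and move to $\re s=-1+\epsilon$. No pole is crossed.

In the remaining integrals, expand the exponential and split each $\cD$ into its pieces $\cD_{N_i}$. A piece with $N_i>2Q^{\sigma_i}$ contributes zero, as one sees by letting $\re z_i\to\infty$. The other pieces are entire, so we may move to $\re z_i=\epsilon$.

Now sum over $f$ inside the integrals and apply \eqref{meanA}. The levels $q\asymp X$ with $X\ge Q^{1-3\eta}$ contribute $\lesssim Q^{-\eta/4}(Q/X)^{1+\epsilon}X$. This is summable over dyadic $X$, since the $\epsilon$ implicit in $\lesssim$ may be taken smaller. The levels $q\le Q^{1-3\eta}$ contribute $\ll Q^{4\eta-1+\epsilon}Q^{2-6\eta}$.
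\end{proof}

\section{Applying Kuznetsov's formula}\label{sec:Kuz}

Insert the right side of \eqref{Pet} into \eqref{Z}. The diagonal term is $Z_0=\sum_dT(d,1)$. For the other terms define dual coefficients by
\[
\sum_{j\le v}T_p^\vee(j,r)=p^{(v-r/2)s}\sum_{j\le v}T_p(j,r)\qquad(v\ge0).
\]
With $T^\vee(d,m)$ the corresponding product and $\xi=4\pi\sqrt m/c$, we get
\[
\sum_{d\mid c}T(d,m)=\Big(\frac\xi{4\pi}\Big)^s\sum_{d\mid c}T^\vee(d,m).
\]
This is the switch to the complementary level. It sends $\sum p^{-js}[j,0]$ to $\sum p^{js}[j,0]$. For $i=0,1$ it sends $[i,r]$ to
\begin{equation}\label{dualsym}
p^{-rs/2}\Big(p^{is}[i,r]+(1-p^{-s})\sum_{j>i}p^{js}[j,r]\Big).
\end{equation}

Fix $d,m,w,z$, and perform the $s$-integral of \eqref{bracket} on $T^\vee(d,m)\xi^sJ_{k-1}(\xi)$. The contour may be placed anywhere in $\re s\ge-3$. So the resulting function of $\xi$ satisfies the conditions for \eqref{Kuz}.

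To compute its transform, take $\re s=-1-\epsilon$. By the Weber--Schafheitlin integral \cite[\S13.41]{Wa} and the reflection formula, the transform of $\xi^sJ_{k-1}(\xi)$ is
\[
i^k2^{s-1}\Gamma(1-s)\sin\Big(\frac{\pi s}2\Big)H(s,t),\qquad H(s,t)=\prod_\pm\frac{\Gamma(\frac{k-1+s}2\pm it)}{\Gamma(\frac{k+1-s}2\pm it)}.
\]
In $-\frac32\le\re s\le1$, the function $H(s,t_g)$ has a pole only when $g$ is holomorphic of weight $k$. That pole is simple and lies at $s=0$. Stirling's formula gives
\begin{equation}\label{H}
sH(s,t_g)\ll(1+|s|)^B(1+|t_g|)^{2\re s-2}.
\end{equation}
For holomorphic $g$ of large weight one first applies the reflection formula to the two factors with negative argument.

On the current lines, \eqref{Fr}, \eqref{dualsym} and Lemma \ref{lem:B} give
\[
\sum_{d,m}|T^\vee(d,m)B_g(d,m)|\ll q_g^{\re s+\epsilon/4}.
\]
So the sums over $d$, $m$ and $g$ converge absolutely, and we may sum over $d$ and $m$ first. Using the functional equation of $\zeta(s)$, we arrive at
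\begin{equation}\label{recip}
\langle Z\rangle=\langle Z_0\rangle+\int\Sigma(g)\,dg,\qquad\Sigma(g)=\pi^2\omega_g\big\langle(2\pi)^{-2s}\zeta(s)H(s,t_g)E(g)\big\rangle .
\end{equation}
In $\Sigma(g)$ the $s$-contour is $\re s=-1-\epsilon$, and $E(g)=\prod_pE_p$ with $E_p=(1-p^{s-1})T_p^\vee(g)$. By \eqref{dualsym} and Lemma \ref{lem:B},
\begin{equation}\label{Ep}
\begin{split}
E_p={}&G_p(s)\big(\kappa+(1-p^{-s})(a_0+b_0)\big)\\
&+(1-p^{s-1})\Big\{\big(a_0p^{-s}-b_0(1-p^{-s})\big)B_p(0,0)+b_0B_p(1,0)+b_1p^{s/2}B_p(1,1)\\
&\hspace{6em}+\sum_{r\ge1}a_rp^{-rs/2}\big(B_p(0,r)+(p^s-1)B_p(1,r)\big)\Big\}.
\end{split}
\end{equation}
Set
\[
Y(z)=\exp\Big(-\sum_i\theta_i\ell(2z_i)-\sum_{i<j}\theta_i\theta_j\ell'(z_i+z_j)\Big).
\]

\begin{lem}\label{lem:dual}
(a) Suppose $\re w=4$, $-1-\epsilon\le\re s\le1-\epsilon$, $x\ge\epsilon$ and $x+\frac12\re s\ge\epsilon$. Then
\[
E(g)=q_g^s\exp\Big(\sum_i\theta_i\cD\big(\tfrac{1+s}2+z_i,g\big)\Big)A_g,
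\]
where $A_g$ is holomorphic and $O(\cC_g^{\epsilon'})$ for every $\epsilon'>0$.

(b) Suppose $\re w\ge-\frac14$, $\frac13\le\re s\le1$ and $x\ge0$. Then
\[
E(g)=q_g^sL^*(2-s,\sym^2g)Y(z)\exp\Big(\sum_i\theta_i\Big(\cD\big(\tfrac{1+s}2+z_i,g\big)-\cD\big(\tfrac{3-s}2+z_i,g\big)\Big)\Big)A_g^*,
\]
where $A_g^*$ is holomorphic and $O_n(1)$. For trivial $\chi$ this remains true for complex $t_g$ with $|\im t_g|\le\frac1{10}$.
\end{lem}

\begin{proof}
In the estimates below, $s$ in an exponent means $\re s$, and powers of $\log p$ are omitted. Put $y=x+\frac12\re s$. Note that $\varrho=1+\lambda_g(p^2)/p+O(p^{-3/2})$.

(a) By \eqref{Fr}, the quantities $\kappa-1$, $a_0(1+p^{-s})$ and $b_0(1+p^{-s})$ are all $O(p^{-1-\epsilon})$. Also
\[
a_rp^{-rs/2}\ll p^{-r(1/2+y)}+p^{-2-r},\qquad b_1p^{s/2}\ll p^{-1/2-y}.
\]
Let $p\nmid q_g$. Then $G_p(s)=1+O(\alpha_p^2p^{-1-\epsilon})$. In \eqref{Ep}, every remaining term is $O(\alpha_p^2p^{-1-\epsilon})$, except the one containing $a_1B_p(0,1)$. Hence
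\[
E_p=1+F_1\lambda_g(p)p^{-s/2}+O(\alpha_p^2p^{-1-\epsilon}).
\]
The local factor of the exponential has the same expansion.

Let $p^c\,\|\,q_g$ with $c\ge1$. Then $B_p(0,r)=0$, $|B_p(1,r)|\le p^{-r/2}$, and $B_p(1,r)=0$ if $c\ge2$. Since $1+y+s\ge0$, we get $E_p\ll p^{cs}$. The bound for $A_g$ now follows from \eqref{RS}.

(b) Here $\kappa=1+O(p^{-13/12})$ and $a_0=F_0-1+O(p^{-3})\ll p^{-1}$. Also $b_0\ll p^{-2}$ and $a_rp^{-rs/2}\ll p^{-2r/3}$. We use $\alpha_p\le p^{7/64}$. For $p\nmid q_g$, formula \eqref{Ep} gives
\[
E_p=1+\lambda_g(p^2)p^{s-2}+(F_0-1)+F_1\lambda_g(p)\big(p^{-s/2}-p^{s/2-1}\big)+O(p^{-21/20}).
\]
For $p\mid q_g$ it gives $E_p=p^{cs}(F_0+O(p^{-21/20}))$. To this accuracy, these are the local factors of the stated product.
\end{proof}

\section{Contribution from cusp forms and nontrivial characters}\label{sec:cusp}

\subsection{Power savings}\label{sec:power}
Consider the cusp forms with $X/2<\cC_g\le X$. Insert Lemma \ref{lem:dual}(a) into $\Sigma(g)$. As in Lemma \ref{lem:trunc}, split each $\cD$ into pieces with $N_i\le2Q^{\sigma_i}$.

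For each choice of pieces, the integrand is holomorphic in the region of Lemma \ref{lem:dual}(a). This is because the pole of $H$ is cancelled by the factor $s$ in \eqref{bracket}. Take all $\re z_i=x$. By \eqref{H}, apart from rapidly decreasing factors, the integrand is
\[
\lesssim Q^{1+4\eta+\sigma x}(QX)^{\re s-1}N^{-\re s/2}\fD(g).
\]
If $X\le C$, choose $(\re s,x)=(1-\epsilon,\epsilon)$ or $(0,\epsilon)$, according as $\sqrt N\ge QX$ or not. If $X>C$, choose $(-1-\epsilon,\frac12+2\epsilon)$, and note that $\sqrt N\ll Q^{\sigma/2}=QC$. In every case the bound is
\[
\lesssim\frac{Q^{1+4\eta}\,\fD(g)}{(1+X/C)(QX+\sqrt N)},
\]
with a factor $X^{-\epsilon}$ to spare for summing over dyadic $X$.

By \eqref{meanB}, the total contribution is $O(Q^{1-\eta+\epsilon})$. In the case of Theorem \ref{thm:Z} this covers all cusp forms. In the case of Theorem \ref{thm:unc} it covers those with $\cC_g>C^2=Q^\delta$.

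The same bound for the integrand holds for Eisenstein series with $\chi$ nontrivial. For these, $\fD(g)\lesssim1$ by the Riemann Hypothesis for $L(s,\chi)$. Those with $\cC_g\le X$ form a set of measure $O(X)$. So they contribute $O(Q^{4\eta+\epsilon})$.

\subsection{Small conductors without Hypothesis Z}\label{sec:logfree}
For Theorem \ref{thm:unc} it remains to treat $g\in\cF(Q^\delta)$. Here we cannot afford to lose a logarithm. In this subsection implied constants depend only on $n,k,\Psi$.

Write $s=1-2u$. Using Lemma \ref{lem:dual}, move to $\re u=1/(2\log Q)$ and then to $\re z_i=1/\log Q$. All the Dirichlet series converge absolutely along the way. Next move to $\re w=-\frac14$. The estimate below applies both to the residue at $w=0$ and to the shifted integral.

For fixed $z$, let
\[
r(\tau)=\frac14\min\Big(\frac1{25},\ \min_{j,\rho}\big|1+i(\im z_j-\tau)-\rho\big|\Big),
\]
where $\rho=\beta+i\gamma$ runs over the zeros of $L(s,g)$. This is a Lipschitz function. We deform the $u$-contour to $u=r(\tau)+i\tau$, and no pole is crossed. Put $\mathfrak L=\log Q\cdot\log(3+|\tau|+|z|)$. By \eqref{zfr} we have $1/r(\tau)\ll\mathfrak L$.

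We claim that $\cD(1+z_j\pm u,g)\ll\mathfrak L$ on this contour. Write $r=r(\tau)$ and $s_1=1+r+i(\im z_j-\tau)$. In $\re s\ge1+r$, Cauchy's inequality and the usual bound for the logarithmic derivative of $L(s,g\times g)$ give $\cD(s,g)\ll r^{-1}+\log2\cC_g$. By the Hadamard factorization,
\[
\sum_\rho\re\frac1{s_1-\rho}\ll\mathfrak L.
\]
Let $s_0$ lie on the segment from $s_1-2r$ to $s_1$. By the choice of $r$,
\[
\frac1{s_0-\rho}-\frac1{s_1-\rho}\ll\frac r{|s_1-\rho|^2}\le\re\frac1{s_1-\rho}.
\]
Summing over $\rho$ proves the claim.

Thus the coefficient of $\theta_1\cdots\theta_n$ in the product of the last three factors in Lemma \ref{lem:dual}(b) is $O(\mathfrak L^n)$. Since $\zeta(s)\ll(1+|s|)^2|\zeta(2-s)|$, the bounds \eqref{omega} and \eqref{symbound} give
\[
\omega_gq_g^s\,\zeta(s)L^*(2-s,\sym^2g)\ll(1+|s|)^2\mathfrak L.
\]
Moreover $|Q^s|=Q^{1-2r(\tau)}$, and
\[
Q^{-2r(\tau)}\le Q^{-1/50}+\sum_{j,\rho}Q^{-(1-\beta)/4}Q^{-|\im z_j-\tau-\gamma|/4}.
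\]
The $\tau$-integral of each term of the last sum gains a factor $1/\log Q$. Each $z_j$-integral gains a further factor $1/\log Q$, because
\[
\int|h_j(z\log Q)|(1+|z|)^B|dz|\ll\frac{\|\widehat\Phi_j\|_{C^{B+2}}}{\log Q}.
\]
These gains cancel the $n+1$ factors of $\log Q$. Using the rapid decay of $\widetilde\Psi$, we conclude that
\[
\Sigma(g)\ll Q\prod_j\|\widehat\Phi_j\|_{C^B}\bigg(Q^{-1/50}\log Q+\sum_\rho\frac{Q^{-(1-\beta)/4}}{(1+|\gamma|)^{10}}\bigg).
\]

Sum over $g\in\cF(Q^\delta)$, assuming $\delta\le\min(1/200,1/(16B_0))$. The first term in the parentheses contributes $o(1)$ to the sum, and so do the zeros with $|\gamma|>Q^\delta$. For the other zeros, \eqref{zfr} gives $1-\beta\ge\lambda_0:=c_1/(3\delta\log Q)$. By \eqref{logfree}, the number of them with $1-\beta\le\lambda$ is $O(Q^{\lambda/8})$. Partial summation bounds their sum by $O(Q^{-\lambda_0/8})$. Hence
\begin{equation}\label{small}
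\limsup_{Q\to\infty}\frac1Q\sum_{g\in\cF(Q^\delta)}|\Sigma(g)|\ll e^{-c_1/(24\delta)}\prod_j\|\widehat\Phi_j\|_{C^B}.
\end{equation}

\section{The diagonal and the trivial character -- Main terms}\label{sec:main}

\subsection{The diagonal}
By \eqref{Tp} and \eqref{Fr},
\[
Z_0=\zeta(s)\prod_p\big(\kappa+(1-p^{-s})(a_0+b_0)\big)=\zeta(s)Y(z)A_0(s,w,z).
\]
The function $A_0$ is holomorphic and bounded for $\re s\ge\frac12$, $\re w\ge-\frac14$ and $x\ge0$. Move to $\re z_i=\epsilon$ and $\re s=\frac12$. In the residue at $s=1$, move to $\re w=-\frac14$. Up to $O(Q^{1-\eta/5})$, we find that $\langle Z_0\rangle$ equals
\begin{equation}\label{diag}
Q\widetilde\Psi(1)\,\cI\big[Y(z)A_0(1,0,z)\big].
\end{equation}
The $\theta$-free part of $A_0(1,0,z)$ is
\[
\mathfrak c=\prod_p\Big(1-\frac1{p^2}-\frac1{p^4(p+1)}\Big).
\]

\subsection{Off-diagonal main terms}
Let $\chi$ be trivial, and put
\[
u=\frac{1-s}2+it_g,\qquad v=\frac{1-s}2-it_g .
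\]
Using Lemma \ref{lem:dual}(a), move to $\re u=\re v=0.28$ and to lines with
\[
0.29<\re z_1<\dots<\re z_n<0.31.
\]
No pole is crossed. The $t_g$-integral converges absolutely by \eqref{H}, since $\re s<\frac12$.

By \eqref{omega}, \eqref{recip} and Lemma \ref{lem:dual}(b), the trivial character contributes
\[
\cI\bigg[\frac1{(2\pi i)^3}\iiint\frac{Q^{\eta w}e^{w^2}}w\,\frac s{s+w}\,K_w(u,v)\prod_l\big(1+\theta_lR(z_l;u,v)\big)\,du\,dv\,dw\bigg],
\]
where $s=1-u-v$,
\[
R(z;u,v)=\ell(z-u)+\ell(z-v)-\ell(z+u)-\ell(z+v),
\]
and
\begin{multline*}
K_w(u,v)=2\pi^2\widetilde\Psi(s)\Big(\frac Q{4\pi^2}\Big)^s\frac{\Gamma(\frac k2-u)\Gamma(\frac k2-v)}{\Gamma(\frac k2+u)\Gamma(\frac k2+v)}\\
\times\frac{\zeta(1-u-v)\zeta(1+u+v)\zeta(1+2u)\zeta(1+2v)}{\zeta(1+u-v)\zeta(1-u+v)}\,Y(z)A_g^* .
\end{multline*}

Move $u$, and then $v$, to real part $0.32$. By the Riemann Hypothesis, the only poles crossed are the simple poles at $u=z_i$ and $v=z_j$. We obtain three kinds of terms. In each we move the $z_l$ to the left, keeping their real parts in the same order.

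In the term with no residue, move to $\re z_l\le\epsilon$. This gives $O(Q^{0.36+4\eta+\epsilon})$.

In a term with one residue, move to $\re z_l\le\epsilon$ while the remaining variable moves to real part $0.04$. We keep that variable to the right of the $z_l$ and within $0.05$ of them. This gives $O(Q^{0.96+4\eta+\epsilon})$.

In the terms with two residues we have $i\neq j$, because $\theta_i^2=0$. Move to $\re z_l=l/\log Q$ and then to $\re w=-\frac14$. Altogether, up to $O(Q^{1-\eta/5})$, the trivial character contributes
\begin{equation}\label{swap}
\sum_{i\ne j}\cI\Big[\theta_i\theta_jK_0(z_i,z_j)\prod_{l\ne i,j}\big(1+\theta_lR(z_l;z_i,z_j)\big)\Big],
\end{equation}
where the contours in $\cI$ are now $\re z_l=l/\log Q$.

Parts (a) and (b) of Proposition \ref{prop:main} follow by combining these evaluations with Lemma \ref{lem:trunc}, \eqref{recip}, \S\ref{sec:power} and \eqref{small}.

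\subsection{Matching with the orthogonal group}
It remains to prove part (c). In \eqref{diag} and \eqref{swap} substitute $z_l=y_l/\log Q$ with $\re y_l=l$. Absorb the Jacobian by replacing $\theta_l$ with $\theta_l/\log Q$. After division by $Q$, the integrands are bounded by $\prod|h_l(y_l)|$ times a fixed polynomial in $|y|$. So we may pass to the limit under the integrals.

In the limit, $Y$ becomes
\[
Y_\infty=\exp\Big(-\sum_i\frac{\theta_i}{2y_i}+\sum_{i<j}\frac{\theta_i\theta_j}{(y_i+y_j)^2}\Big),
\]
and $A_0$ becomes $\mathfrak c$. The factor $A_g^*$ also becomes $\mathfrak c$. Indeed, at $s=1$ only the first line of \eqref{Ep} survives. It is the local factor of $Z_0/\zeta(s)$ multiplied by $G_p(1)=\varrho/(1-p^{-2})$, which is the local factor of $L(1,\sym^2g)$. Consequently $Q^{-1}\theta_i\theta_jK_0(z_i,z_j)$ becomes
\[
\mathfrak c\widetilde\Psi(1)\,\theta_i\theta_j\,Y_\infty\,\frac{e^{-y_i-y_j}(y_i-y_j)^2}{8y_iy_j(y_i+y_j)^2}.
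\]
The factor $\frac18$ is cancelled by the factor $(-2)^2$ in $\cI$ and by the two orderings of $i$ and $j$.

The remaining variables are integrated by Laplace inversion:
\begin{gather*}
\frac{-2}{2\pi i}\int_{(l)}h_l(y)\Big(-\frac1{2y}\Big)dy=\frac{\Phi_l(0)}2,\qquad
\frac4{(2\pi i)^2}\int_{(l)}\int_{(m)}\frac{h_l(y)h_m(y')}{(y+y')^2}dy'\,dy=\mathscr I_{lm},\\
\frac{-2}{2\pi i}\int_{(l)}h_l(y)\Big(\frac1{y-y_i}-\frac1{y+y_i}\Big)dy=4h_l^+(y_i)-2\delta_{l>i}h_l(y_i).
\end{gather*}
The first two identities turn $Y_\infty$ into $\exp(\frac12\sum\theta_l\Phi_l(0)+\sum_{l<m}\theta_l\theta_m\mathscr I_{lm})$. The third turns the integral over $y_i$ and $y_j$ into $\mathscr V_{ij}$. This proves Proposition \ref{prop:main}(c), and with it Theorems \ref{thm:unc} and \ref{thm:Z}. \qed

\begin{thebibliography}{99}
\bibitem{AC} \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, expository account, arXiv:2612.09198.
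\bibitem{BCL} S. Baluyot, V. Chandee and X. Li, \emph{Low-lying zeros of a large orthogonal family of automorphic $L$-functions}, arXiv:2310.07606.
\bibitem{BHM} V. Blomer, G. Harcos and P. Michel, \emph{Bounds for modular $L$-functions in the level aspect}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).
\bibitem{CLL} V. Chandee, Y. Lee and X. Li, \emph{The $n^{th}$ centered moments of a large orthogonal family of automorphic $L$-functions}, arXiv:2510.07647.
\bibitem{CLM} V. Chandee, X. Li and M. B. Milinovich, \emph{One-level densities of large even and odd orthogonal families of automorphic $L$-functions}, arXiv:2605.17012.
\bibitem{CFZ} J. B. Conrey, D. W. Farmer and M. R. Zirnbauer, \emph{Autocorrelation of ratios of $L$-functions}, Commun. Number Theory Phys. 2 (2008).
\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982).
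\bibitem{DFS} L. Devin, D. Fiorilli and A. S\"odergren, \emph{Extending the unconditional support in an Iwaniec--Luo--Sarnak family}, arXiv:2210.15782.
\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995).
\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, with an appendix by D. Goldfeld, J. Hoffstein and D. Lieman, Ann. of Math. 140 (1994).
\bibitem{HR} J. Hoffstein and D. Ramakrishnan, \emph{Siegel zeros and cusp forms}, Int. Math. Res. Not. (1995).
\bibitem{Iw} H. Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. 56 (1990).
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000).
\bibitem{KaSa} N. Katz and P. Sarnak, \emph{Random Matrices, Frobenius Eigenvalues, and Monodromy}, Amer. Math. Soc., 1999.
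\bibitem{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, J. Amer. Math. Soc. 16 (2003).
\bibitem{KM} E. Kowalski and P. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. 100 (1999).
\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.
\bibitem{MV} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $GL_2$}, Publ. Math. IH\'ES 111 (2010).
\bibitem{Mo} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.
\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\re s>7/8$}, preprint, 2026, github.com/openai/math.
\bibitem{PT} A. Pascadi and J. Thorner, \emph{Large sieves for $\mathrm{GL}_n$ and applications}, arXiv:2508.14888.
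\bibitem{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\mathrm{GL}_n$ large sieve}, Adv. Math. 378 (2021).
\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.
\bibitem{Y} M. P. Young, \emph{The large sieve for self-dual Eisenstein series of varying levels}, arXiv:2208.03358.
\end{thebibliography}
\end{document}
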